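\documentclass[twocolumn,amsmath,amssymb,aps,secnumarabic,%
    nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}

\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title{One branch is enough for Bourgain's distortion estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a bi-Lipschitz embedding of a binary tree into a Banach space, a greedy
walk from the root finds a branch whose image bends at the midpoint of every
dyadic interval. Bourgain's lower bound for the distortion of trees in
uniformly convex spaces follows by bisecting this branch.
\end{abstract}

\maketitle

We write $T_n$ for the complete binary tree of depth $n\geqslant1$, with its
graph distance $d$. Its distortion $c_X(T_n)$ in a real Banach space
$(X,|\cdot|)$ is the infimum of the $D$ for which some map $\varphi:T_n\to X$
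satisfies
\begin{equation}
d(a,b)\leqslant|\varphi(a)-\varphi(b)|\leqslant D\,d(a,b)
\label{eq:bilip}
\end{equation}
for all vertices $a,b$ (any scaling factor can be absorbed into $\varphi$).

For $0<\varepsilon\leqslant2$, let $\delta_X(\varepsilon)$ be the infimum of
$1-|u+v|/2$ over unit vectors $u,v$ with $|u-v|\geqslant\varepsilon$. One calls
$X$ uniformly convex of type $p\geqslant2$, with constant $c>0$, when
$\delta_X(\varepsilon)\geqslant c\varepsilon^p$ for all such $\varepsilon$.

This note proves Bourgain's estimate in the following explicit form.

\begin{theo}[Bourgain]\label{theo:main}
For $X$ uniformly convex of type $p$ with constant $c$,
\[c_X(T_n)\geqslant\bigl(1+c\lfloor\log_2n\rfloor\bigr)^{\frac1p}
  \gtrsim(\ln n)^{\frac1p}.\]
\end{theo}

The original proof \cite{Bourgain} already looks at second differences on
dyadic scales, but averages them over all branches. Later proofs rely on a
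Ramsey argument \cite{Matousek}, on Markov convexity \cite{LNP,Mendel-Naor} or
on related inequalities \cite{Baudier-Gartland}; see \cite{Linial-Saks} for
Hilbert space. The simplest one we know is Kloeckner's \cite{Kloeckner}, which
proves a stability estimate for four-point forks and uses it to extract a
sequence of smaller and smaller trees with improving distortion.

Here neither the fork estimate nor the smaller trees are needed: a single
branch is chosen, in one pass, using only the triangle inequality. Two ideas are
borrowed. That the two tips of a fork cannot both prolong its handle is the
principle behind \cite{Matousek,Kloeckner}, and difference quotients along a
well-chosen geodesic were used by Ostrovskii \cite{Ostrovskii} for diamond
graphs. Our contribution is the rule for choosing the branch, which we have not
found in the literature.

\begin{proof}
Convexity is used only through a standard inequality on two vectors, which is
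proved at the end of the note.

\begin{lemm}\label{lemm:two}
For all $u,v\in X$,
\[\max(|u|,|v|)^p\geqslant\Bigl|\frac{u+v}2\Bigr|^p+c\,|u-v|^p.\]
\end{lemm}

Let $\varphi$ satisfy \eqref{eq:bilip} and put $k=\lfloor\log_2n\rfloor$. We
walk down a branch $a_0,a_1,\dots,a_{2^k}$, writing $x_t=\varphi(a_t)$. The
vertex $a_0$ is the root and $a_1$ is either of its children.

On reaching $a_t$, with $0<t<2^k$, let $m$ be the largest power of $2$
dividing $t$; note that $0\leqslant t-m$ and $t+m\leqslant2^k$. Consider the
open ball of radius $m$ centered at $2x_t-x_{t-m}$. Two vertices of depth
$t+m$, one in each of the two subtrees below $a_t$, are at distance $2m$, so
they cannot both be mapped into this ball. One of these subtrees therefore has
no vertex of depth $t+m$ mapped into the ball, and we step to its root
$a_{t+1}$. Whatever the later steps are, this guarantees
\begin{equation}
|x_{t+m}-2x_t+x_{t-m}|\geqslant m.
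\label{eq:bend}
\end{equation}

Define the \emph{velocity} of an interval $[i,j]$ as $(x_j-x_i)/(j-i)$, and its
\emph{speed} as the norm of this vector. By \eqref{eq:bilip}, all speeds lie
between $1$ and $D$.

A dyadic subinterval of $[0,2^k]$ of length at least $2$ has the form
$[t-m,t+m]$ with $t$ and $m$ as above. Its velocity is the average of the
velocities of its two halves, and these are at distance at least $1$ by
\eqref{eq:bend}. By the lemma, passing to the faster half increases the $p$-th
power of the speed by at least $c$. Doing so $k$ times, starting from
$[0,2^k]$, gives $D^p\geqslant1+ck$.
\end{proof}

\begin{rema}
In Hilbert space the parallelogram law gives Lemma~\ref{lemm:two} with $p=2$
and $c=\frac14$, whence
\[c_{\ell^2}(T_n)\geqslant\tfrac12\sqrt{4+\lfloor\log_2n\rfloor}.\]
For any $X$ as in the theorem with $\dim X\geqslant2$, inequality
\eqref{eq:ball} below shows that two successive speeds $s<r$ in the bisection
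satisfy $s\leqslant r(1-\delta_X(1/r))$. Thus $r^p-s^p\geqslant pc-o(1)$ as
$r\to\infty$. Since $r^p\geqslant1+cj$ after $j$ steps, summing yields
\[c_X(T_n)\geqslant(1-o(1))\,(pc\log_2n)^{\frac1p},\]
and only the behavior of $\delta_X$ near $0$ matters for the value of $c$ in
this bound. The leading constant is $2^{1/p}$ times the one in
\cite{Kloeckner}.
\end{rema}

\begin{rema}
The choice of the branch works in every Banach space. Divided by $D$, the
velocities of the dyadic intervals form a tree of depth $k$ in the unit ball,
in which each parent is the midpoint of two children at least $1/D$ apart. If
$\sup_nc_X(T_n)<\infty$, then $X$ thus has the finite tree property, and is not
superreflexive by a theorem of James \cite{James}. This direction of Bourgain's
characterization of superreflexivity therefore needs no renorming theorem, as
was known for diamond graphs \cite{Ostrovskii}.
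\end{rema}

\begin{proof}[Proof of Lemma \ref{lemm:two}]
By symmetry and scaling we may take $|v|\leqslant|u|=1$ and $u\neq v$. As
$|u+v|/2\leqslant1$, it is enough to show $|u+v|/2\leqslant1-c|u-v|^p$. When
$X$ is a line this is clear, because $|u+v|/2=1-|u-v|/2$ and
$c\leqslant2^{-p}$. Otherwise we show
\begin{equation}
\Bigl|\frac{u+v}2\Bigr|\leqslant1-\delta_X(|u-v|).
\label{eq:ball}
\end{equation}

For $|v|=1$ this is the definition of $\delta_X$. For $|v|<1$, take a
supporting line at $v$ to the ball of center $u$ and radius $|u-v|$. It crosses
the unit sphere on both sides of $v$. By convexity of the norm, one of the two
crossing points $w$ has $|u+w|\geqslant|u+v|$, and by the choice of the line
$|u-w|\geqslant|u-v|$. The definition of $\delta_X$, applied to $u$ and $w$,
gives \eqref{eq:ball}.
\end{proof}

\end{document}
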